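\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bn}{\mathbf{n}}

\title{The best exponent for square totients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pollack and Pomerance proved that almost no squares are values of
Euler's function. We determine the best possible exponent in their
theorem. The number of $n \le x$ for which $n^2$ is a totient is at
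most $x/(\log x)^{\eta + o(1)}$, and it is this large for an unbounded
set of $x$, where $\eta = 0.18864\ldots$ is explicit.
\end{abstract}

\maketitle


\section{Introduction}

A totient is a value of Euler's function $\phi$. By a theorem of
Erd\H{o}s \cite{ERD}, there are $x/(\log x)^{1 + o(1)}$ totients up to
$x$. Much less is known about the number of squares among them. Let
\[
 \cV := \{n \ge 1 : n^2 \text{ is a totient}\},
 \qquad
 V_\square(x) := \#\{n \le x : n \in \cV\}.
\]
Pollack and Pomerance \cite{PP} showed that
\begin{equation}\label{eq:PP}
 \frac{x}{(\log x)^2(\log\log x)^2}
 \ll V_\square(x) \ll
 \frac{x}{(\log x)^{0.0063}}.
\end{equation}
These bounds do not decide whether $\sum_{n \in \cV} 1/n$ converges,
or whether $n^2$ is more likely than $n$ to be a totient. Put
\[
 \lambda := \frac{3}{\log 6} = 1.67433\ldots,
 \qquad
 \eta := \lambda\log\lambda - \lambda + 1 = 0.18864\ldots.
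\]

\begin{theorem}\label{thm:1}
We have
\[
 \limsup_{x \to \infty}
 \frac{\log (V_\square(x)/x)}{\log\log x} = -\eta.
\]
\end{theorem}

Thus $0.0063$ may be replaced in \eqref{eq:PP} by every number below
$\eta$, and by no number above it. The second assertion is the main
result of this paper. The first is obtained by refining the method of
\cite{PP}. We expect that the $\limsup$ is a limit, but we have not
proved this. Counting logarithmically, we come close for every $x$.

\begin{theorem}\label{thm:2}
For all sufficiently large $x$,
\[
 (\log x)^{0.792} < \sum_{n \le x,\ n \in \cV} \frac1n
 < (\log x)^{0.812}.
\]
\end{theorem}

The constant $\eta$ comes from triples of primes. There are
$x/(\log x)^{\eta + o(1)}$ squarefree $n \le x$ with about
$\lambda\log\log x$ prime factors. For such $n$ there are about
$(\log x)^3$ factorizations $n^2 = d_1d_2d_3$, just enough to expect
one in which every $d_h + 1$ is prime.

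Pairs of primes with $(p - 1)(q - 1) = \square$ were studied in
\cite{BL, FRE}, and Freiberg and Pomerance \cite{FP} found the order of
magnitude of their number. They write $p = ab^2 + 1$ and apply the
Cauchy--Schwarz inequality in $a$. For triples there is a parity
obstruction. If a real completely multiplicative function were $-1$ at
every shifted prime in use, then no product of three of them would be a
square. Parity has recently been broken for the shifted primes as a
whole \cite{OAI}. Here, however, $p - 1$ must have a square factor of
size $\exp((\log p)^{1 - o(1)})$, and we do not know how to break parity
in so thin a set.

We show instead that the obstruction cannot operate at every scale. The
argument has two parts. First, the polynomial $ab^2 + 1$ represents many
primes for strictly more than a quarter of the relevant $a$
(Lemma \ref{lem:quarter}). Second, sum-free subsets of $\FF_2^j$ of
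density above a quarter are rigid, so an obstruction present at all
large scales is the same at each of them (Lemma \ref{lem:tower}). It is
then cancelled by one fixed fourth prime.

The representation $p = ab^2 + 1$ is used as in \cite{FP}, and
Theorem \ref{thm:2} develops the Cauchy--Schwarz argument of that paper.
Passing a quarter is akin to Chen's improvement \cite{CHE} of the sieve
constant $4$ for prime pairs, although our argument is different.
Merikoski \cite{MER} earlier turned such an improvement into a
qualitative gain, in his work on limit points of prime gaps. The
rigidity of large sum-free sets in $\FF_2^j$ goes back to Davydov and
Tombak \cite{DT}. Our second moment argument is modelled on that of
Ford, Luca and Pomerance \cite{FLP} for Carmichael's function.

The letters $p$, $\ell$ and $P$ denote primes. We write $P^+(n)$ and
$P^-(n)$ for the largest and least prime factors of $n$, $\omega(n)$ and
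$\Omega(n)$ for the number of prime factors without and with
multiplicity, $\tau_k$ for the $k$-fold divisor function, and $\gamma$
for Euler's constant. Probability and expectation are denoted by $\PP$
and $\EE$. A set $Z$ in an abelian group is sum-free if $Z + Z$ is
disjoint from $Z$.


\section{Auxiliary lemmas}

To each large number $X$, which we call a \emph{scale}, we attach
\[
 L := \log X, \quad T := \log L, \quad z := \exp(L/T^4), \quad
 W := \prod_{\ell \le T/\sqrt{\log T}} \ell = L^{o(1)}.
\]
An integer is \emph{rough} if it has no prime factor up to $z$, and
$\cM$ is the set of rough integers in $(X^{1/2}, X]$. In this section
$o(1)$ refers to $X \to \infty$. We begin with three standard sieves.

\begin{lemma}\label{lem:sieve}
\textup{(i)}
Let $\cQ$ be a set of primes up to $y$. Suppose that, for squarefree $d$
composed of primes in $\cQ$, a finite sequence of integers has
$g(d)A + r_d$ terms divisible by $d$, where $g$ is multiplicative and
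$0 \le g(\ell) \le \min\{k/\ell, 1 - 1/k\}$. For $s \ge 1$, the number
of terms with no prime factor in $\cQ$ is
\[
 (1 + O_k(e^{-s}))\,A\prod_{\ell \in \cQ}(1 - g(\ell))
 + O\Big(\sum_{d \le y^s} |r_d|\Big).
\]
\textup{(ii)}
Let $X^{1/2} \le Y \le X$ and $2 \le s \le 4$. There are
$w_d \in \{0, \pm 1\}$, supported on squarefree rough $d \le Y^{s/8}$,
such that $\sum_{d \mid m} w_d \le \one_{P^-(m) > Y^{1/8}}$ for all
rough $m$, and
\[
 \frac{16e^\gamma\log(s - 1)}{s} + o(1)
 \le \frac{\log Y}{\log z}\sum_d \frac{w_d}{d} \le 8 + o(1).
\]
\textup{(iii)}
Let $X^{1/50} \le R \le X$. There are $\xi_d \in [-1,1]$, supported on
squarefree rough $d \le R$, such that $\xi_1 = 1$,
\[
 \sum_{d,d'} \frac{\xi_d\xi_{d'}}{[d,d']}
 \sim \frac{e^\gamma\log z}{\log R},
 \qquad
 \xi_\ell = -1 + \frac{\log\ell}{\log R} + o(1)
 \quad (z < \ell \le R).
\]
\end{lemma}

\begin{proof}
Part (i) is the fundamental lemma \cite[Chapter 6]{FI}. Part (ii) is the
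linear sieve \cite[Chapters 11 and 12]{FI} for the primes in
$(z, Y^{1/8}]$, combined with Mertens' theorem. For (iii) we take
Selberg's optimal weights \cite[Chapter 7]{FI},
\[
 \xi_d = \frac{\mu(d)d}{\phi(d)}\cdot\frac{S_d(R/d)}{S_1(R)},
 \qquad
 S_d(y) := \sum_{\substack{k \le y \text{ rough}\\ (k,d) = 1}}
 \frac{\mu(k)^2}{\phi(k)},
\]
for which the double sum equals $1/S_1(R)$. The terms with $k \le z^T$
contribute $O(T)$ to $S_1(y)$. For the others we use $\phi(k) \sim k$,
part (i) and partial summation. This gives
$S_1(y) = (\log y + o(L))/(e^\gamma\log z)$ uniformly for
$1 \le y \le X$. Finally, $S_\ell(y) = (1 + O(1/\ell))S_1(y)$.
\end{proof}

\begin{lemma}\label{lem:tuples}
If $k \le 4$ and $a_1, \ldots, a_k \le \exp(L^3)$ are distinct positive
integers, then
\[
 \sum_{\substack{M \in \cM\\ \text{every $a_hM + 1$ prime}}} \frac1M
 \le L^{-k + o(1)}.
\]
\end{lemma}

\begin{proof}
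Apply Lemma \ref{lem:sieve} (i) in each dyadic range, removing $k + 1$
classes modulo each $\ell \in (5,z]$ that does not divide
$\prod_h a_h\prod_{h < h'}(a_h - a_{h'})$. The primes dividing this
product cost a factor $T^{O(1)}$.
\end{proof}

We avoid a possible exceptional zero by discarding one prime, as in
\cite{BFM}.

\begin{lemma}\label{lem:PNT}
There is a prime $\ell^* = \ell^*(X) \gg T$ such that
\[
 \pi(y;q,1) = (1 + O(L^{-10}))\frac{\operatorname{li} y}{\phi(q)}
\]
whenever $X^{1/3} \le y \le X^2$, $q \le Q := \exp(3L/T^2)$ and
$\ell^* \nmid q$.
\end{lemma}

\begin{proof}
By Gallagher's theorem (\cite[Theorem 7]{GAL}, \cite[Lemma 4.3]{MV}),
if $\exp(\sqrt{\log y}) \le Q \le y^c$ and $q \le Q$, then
\[
 \sum_{p \le y,\ p \equiv 1 \bmod q} \log p
 = \frac{y}{\phi(q)}\big(1 + O(e^{-c\log y/\log Q})\big),
\]
unless $q$ is a multiple of the conductor $q_1 \gg \log Q$ of one real
primitive character that depends only on $Q$. Here $c > 0$ is absolute.
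Since $q_1$ is squarefree apart from a factor dividing $8$, we may take
$\ell^* = P^+(q_1) \gg \log q_1 \gg T$. If there is no such character,
take any prime in $[T,2T]$. Partial summation completes the proof.
\end{proof}

\begin{lemma}\label{lem:char}
Let $t \ge 3$. For all but $O(t^{1/2})$ squarefree $a \le t$, we have
\[
 \sum_{y < \ell \le y'} \frac{(-a/\ell)}{\ell} \ll 1
 \qquad \text{uniformly for } y' > y \ge \log 4t.
\]
\end{lemma}

\begin{proof}
See \cite[Lemma 3.3]{CDKS}, or \cite[Lemma 2.5]{FP} with $\delta = 1/2$.
\end{proof}

Let $\cB$ be the set of primes in $(L^{20}, 2L^{20}]$ other than
$\ell^*$. Call $n$ \emph{admissible} if
\[
 n \le \exp(L/T^2), \qquad P^+(n) \le z, \qquad \ell^* \nmid n.
\]
Given $\delta > 0$, say that $M$ is \emph{good for} $n$ if $n$ is
admissible and $(Wb)^2nM + 1$ is prime for at least $\delta|\cB|/L$
values of $b \in \cB$. The next lemma is our main analytic tool.

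\begin{lemma}\label{lem:quarter}
There is an absolute constant $\delta > 0$ with the following property.
If $X$ is large, $X^{1/2} \le Y \le X$ and $n$ is admissible, then a
proportion at least $\frac14 + 4\delta$ of the rough $M \in (Y,2Y]$ are
good for $n$.
\end{lemma}

\begin{proof}
Let $\zeta \le 1/2$ and $\delta \le 1/100$ be positive constants, to be
chosen at the end. Let $\cQ$ be the set of primes $\ell \le z$ other
than $\ell^*$. Choose $M$ uniformly among the integers in $(Y,2Y]$ with
no prime factor in $\cQ$. There are $(1 + o(1))Y/(e^\gamma\log z)$ of
these, and all but a proportion $o(1)$ are rough. Let $\cS$ be the event
that $M$ is good for $n$, and put $a := \PP(\cS)$. It suffices to show
that $a \ge \frac14 + 5\delta$.

Choose $b \in \cB$ uniformly and independently of $M$, and put
\[
 m = m_b := (Wb)^2nM + 1 = Y^{1 + o(1)},
\]
\[
 \Pi := \prod_{\ell \le z,\ \ell \nmid Wn}
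 \Big(1 - \frac1{\ell - 1}\Big),
 \qquad
 \rho := \frac{e^\gamma\Pi\log z}{\log Y} \ge \frac1L.
\]

\emph{Step 1: primes.}
Fix $b$ and let $q = (Wb)^2n$. We sift the $M \in (Y,2Y]$ with $qM + 1$
prime by $\cQ$, using Lemma \ref{lem:sieve} (i) with $s = T^2$ and
$g(d) = \phi(q)/\phi(qd)$. Lemma \ref{lem:PNT} bounds the remainders,
and $(1 + o(1))\Pi Y/\log Y$ values of $M$ survive. Hence
\begin{equation}\label{eq:primes}
 \PP(m \text{ prime}) \sim \rho,
 \qquad
 \PP(\cS,\ m \text{ prime}) \ge (1 - \delta - o(1))\rho,
\end{equation}
the second bound following from the first and the definition of $\cS$.

\emph{Step 2: divisor sums are nearly independent of $\cS$.}
Let $d,d'$ be coprime and rough, with $dd' \le Y^{1 - \delta}$. For
fixed $b \ne b'$, Lemma \ref{lem:sieve} (i) with $s = T^2$ gives
\begin{align}
 \PP(m_b \text{ rough},\ d \mid m_b)
 &= (1 + O(L^{-20}))\,\Pi_b/d, \label{eq:one}\\
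 \PP(m_bm_{b'} \text{ rough},\ d \mid m_b,\ d' \mid m_{b'})
 &= (1 + O(L^{-20}))\,\Pi_{b,b'}/(dd'). \label{eq:two}
\end{align}
Here $\Pi_b$ and $\Pi_{b,b'}$ are products of local factors over
$\ell \le z$, independent of $d,d'$. Both factors are $1$ if
$\ell \mid Wn$. They are $1 - 1/(\ell - 1)$ and $1 - 2/(\ell - 1)$,
respectively, if $\ell \nmid Wn\ell^*bb'(b^2 - b'^2)$. The remaining
primes number $O(T/\log T)$ and exceed $T/\sqrt{\log T}$, so their
reciprocal sum is $o(1)$. Thus $\Pi_b \sim \Pi$ and
$\Pi_{b,b'} \sim \Pi^2$ uniformly. If instead $(d,d') > 1$, the
probability in \eqref{eq:two} is zero, because $(m_b,m_{b'})$ divides
$b^2 - b'^2$.

Suppose that $w_d$ is supported on squarefree rough
$d \le Y^{1/2 - \delta}$, that $|w_d| \le 3^{\omega(d)}$, and that
$\hat w := \sum_d w_d/d \ll (\log z)/L$. Put
$\nu(m) := \one_{m \text{ rough}}\sum_{d \mid m} w_d$. By \eqref{eq:one}
and \eqref{eq:two},
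\[
 \EE\,\nu(m_b) = \Pi\hat w + o(\rho), \qquad
 \EE\,\nu(m_b)\nu(m_{b'}) = (\Pi\hat w)^2 + o(\rho^2), \qquad
 \EE\,\nu(m_b)^2 \ll L^{15}.
\]
In the middle estimate, the pairs with $(d,d') > 1$ contribute only
$O(L^6/z)$ to $\hat w^2$. Since $|\cB| \ge L^{19}$, the average of
$\nu(m_b)$ over $b$ has variance $o(\rho^2)$ as a function of $M$.
The event $\cS$ depends only on $M$, so
\begin{equation}\label{eq:indep}
 \EE\,\one_{\cS}\,\nu(m) = a\Pi\hat w + o(\rho).
\end{equation}
We apply \eqref{eq:indep} to the weights of Lemma \ref{lem:sieve} (ii)
with $s = 4 - 8\delta$. We also apply it to $\Xi(m)^2$, where
$\Xi(m) := \sum_{d \mid m}\xi_d$ and $\xi_d$ is as in
Lemma \ref{lem:sieve} (iii) with $R = Y^{1/4 - \delta}$. This gives
\begin{align}
 \PP(\cS,\ P^-(m) > Y^{1/8})
 &\ge (4a\log 3 - O(\delta))\rho, \label{eq:linear}\\
 \EE\,\one_{\cS}\one_{m \text{ rough}}\,\Xi(m)^2
 &= (4a + O(\delta))\rho. \label{eq:selberg}
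\end{align}

\emph{Step 3: $\Xi(m)$ is seldom small.}
We claim that
\begin{equation}\label{eq:small}
 \PP(P^-(m) > Y^{1/8},\ |\Xi(m)| \le \zeta)
 \le (0.04 + O(\zeta))\rho.
\end{equation}
If $d \le Y^{8/9}$ and $P^-(d) > Y^{1/8}$, then \eqref{eq:one} and
Selberg's weights with $Y^{1/20}$ in place of $R$ give
\begin{equation}\label{eq:twenty}
 \PP(d \mid m,\ P^-(m) > Y^{1/8}) \le (20 + o(1))\rho/d.
\end{equation}
For each $b$, only $O(Y^{7/8})$ values of $M$ make $m$ divisible by the
square of a prime exceeding $Y^{1/8}$. So in \eqref{eq:small} we may
assume that $m$ is squarefree. Let $d$ be the product of its prime
factors up to $R$. There are at most eight, and any two have product
greater than $R$, whence
\[
 \Xi(m) = 1 - \omega(d) + \frac{\log d}{\log R} + o(1).
\]

Suppose that $|\Xi(m)| \le \zeta$, so that $d > 1$. Given all but one
of the prime factors of $d$, the last prime $\ell$ has
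$\log\ell/\log R$ in an interval of length $3\zeta$. The possible $d$
therefore have reciprocal sum $O(\zeta)$, and by \eqref{eq:twenty} those
with $d \le Y^{8/9}$ contribute $O(\zeta\rho)$.

If $d > Y^{8/9}$, then $m/d < Y^{1/8}$, so $m = d$. Now
$|\Xi(m)| \le \zeta$ forces $\omega(m) = 5$. Such an $m$ has five
divisors that are products of four primes in $(Y^{1/8}, Y^{1/4}]$, and
each is at most $Y^{8/9}$. By \eqref{eq:twenty} and Mertens' theorem,
these $m$ contribute at most
\[
 \frac{20 + o(1)}{5}\cdot\frac{(\log 2)^4}{4!}\,\rho < 0.039\rho.
\]
This proves \eqref{eq:small}.

\emph{Step 4: conclusion.}
We have $\Xi(m) = 1$ when $m$ is prime. In \eqref{eq:selberg} we keep
only the primes and the composite $m$ with $P^-(m) > Y^{1/8}$ and
$|\Xi(m)| > \zeta$. By \eqref{eq:primes}, \eqref{eq:linear} and
\eqref{eq:small},
\[
 4a \ge 1 + \zeta^2\max\{0,\ 4a\log 3 - 1.04 - O(\zeta)\} - O(\delta),
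\]
with absolute implied constants. In particular $4a \ge 1 - O(\delta)$.
Inserting this on the right, and using $\log 3 > 1.09$, we obtain
$4a \ge 1 + \zeta^2(0.05 - O(\zeta)) - O(\delta)$. We choose first
$\zeta$ and then $\delta$ sufficiently small.
\end{proof}

We fix this $\delta$ from now on. By a \emph{random element} of $\cM$ we
mean the following: choose $Y$ uniformly among the powers of $2$ in
$[X^{1/2}, X/2]$, and then choose a rough integer in $(Y,2Y]$ uniformly.
Each value $M$ has probability at most $1/M$. A random element is good
for any given admissible $n$ with probability at least
$\frac14 + 4\delta$.

The last two lemmas explain why a quarter matters.

\begin{lemma}\label{lem:sumset}
Let $G$ be a finite vector space over $\FF_2$, and let $A,B \subseteq G$
have more than $|G|/4$ elements each.
\textup{(i)} The set $G \setminus (A + A)$ is sum-free.
\textup{(ii)} If $B$ is disjoint from $A + A$, then $B + B = A + A$.
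\end{lemma}

\begin{proof}
(i) If none of $u$, $v$, $u + v$ lies in $A + A$, then $A$, $A + u$,
$A + v$ and $A + u + v$ are pairwise disjoint, which is impossible.

(ii) By (i), $B + B \subseteq A + A$. Suppose that $u$ lies in $A + A$
but not in $B + B$. Then $u \ne 0$. Use a bar for images in
$\bar G := G/\{0,u\}$, so that $|\bar B| = |B| > |\bar G|/2$. Let
$D \subseteq \bar G$ be the set of cosets contained in $A$. It is
nonempty, and $|\bar A| + |D| = |A| > |\bar G|/2$.

The preimage of $\bar A + D$ lies in $A + A$, so $\bar A + D$ misses
$\bar B$. Hence $|\bar A + D| < |\bar G|/2$, and the stabilizer $H$ of
$\bar A + D$ is a proper subgroup. Kneser's theorem
\cite[Theorem 5.5]{TV} gives
\[
 |\bar A + D| \ge |\bar A| + |D| - |H| > |\bar G|/2 - |H|.
\]
But $|\bar A + D|$ and $|\bar G|/2$ are both multiples of $|H|$, a
contradiction.
\end{proof}

Let $G$ now be the space of finitely supported sequences
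$g = (g(1), g(2), \ldots)$ over $\FF_2$. Let $G_j$ be the subspace
supported on the first $j$ coordinates, and put
$C_j := G_j \setminus G_{j - 1}$. Fix an integer $K$ with
$(\frac14 + \delta)(1 - 2^{-K}) > \frac14$.

\begin{lemma}\label{lem:tower}
Suppose that $A_j \subseteq C_j$ and
$|A_j| \ge (\frac14 + \delta)|C_j|$ for all $j \ge 1$. Then there is
$u \in \{0\} \cup \bigcup_l A_l$ such that, for infinitely many $j$,
\begin{equation}\label{eq:tower}
 u \in A_j + A_j + A_i
 \quad \text{for some $i$ with } j - K - 1 \le i < j.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $u = 0$ does not work. Then there is $j_0 > K + 1$ such
that, for all $j \ge j_0$, the set
$Z_j := G_{j - 1} \setminus (A_j + A_j)$ contains
$A_{j - K - 1}, \ldots, A_{j - 1}$. Put
$B_j := A_{j - K} \cup \cdots \cup A_{j - 1}$. This set has density
greater than $\frac14$ in $G_{j - 1}$, as does a translate of $A_j$.
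Likewise $B_j \cup A_j$ and a translate of $A_{j + 1}$ have density
greater than $\frac14$ in $G_j$. By Lemma \ref{lem:sumset} (ii),
\[
 A_j + A_j = B_j + B_j, \qquad
 A_{j + 1} + A_{j + 1} = (B_j \cup A_j) + (B_j \cup A_j).
\]
Since $A_j + B_j \subseteq C_j$, it follows that
$(A_{j + 1} + A_{j + 1}) \cap G_{j - 1} = A_j + A_j$. Thus
$Z_j \subseteq Z_{j + 1}$.

Take $u \in A_{j_0 - 1}$. For every $j \ge j_0$ and $g \in A_{j - 1}$,
both $u$ and $g$ lie in $Z_j$. By Lemma \ref{lem:sumset} (i),
$u + g \in A_j + A_j$.
\end{proof}


\section{Proof of Theorem \ref{thm:1}}

\subsection{The lower bound}\label{sub:lower}

We construct a random homomorphism from $G$ to the positive rationals
modulo squares, and apply Lemma \ref{lem:tower} to the elements whose
images contain many shifted primes.

Fix a small $\epsilon > 0$, and then a large $T_0$. The constants in
$O(\epsilon)$ will be absolute. Put $T_j := (1 + \epsilon)^jT_0$ and
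$X_j := \exp\exp T_j$. A subscript $j$ on $L$, $z$, $W$, $\cM$, $\cB$ or
$\ell^*$ refers to the scale $X_j$. Let
$\cE := \{\ell_j^* : j \ge 1\}$. Since $T_0$ is large, we have
$X_{j - 1} < z_j$ and $\sum_{\ell \in \cE}\ell^{-1/2} \le 1$. Let
$\cP_j$ be the set of primes in $(X_{j - 1}, z_j]$ outside $\cE$. As
$j \ll_\epsilon \log T_j$, Mertens' theorem gives
\begin{equation}\label{eq:mertens}
 \sum_{l \le j}\sum_{\ell \in \cP_l}\frac1\ell \sim T_j
 \qquad (j \to \infty).
\end{equation}

Put $\kappa := \lambda/6 < 1/2$, and choose the following independently.
\begin{itemize}
\item For each $j \ge 1$, a random element $M_j$ of $\cM_j$.
\item For each $j \ge 1$ and $\ell \in \cP_j$, a linear form $\psi_\ell$
on $G$. With probability $1 - 4\kappa/\ell$ it is set to zero. Otherwise
$\psi_\ell(g) = \sum_{k \ge j} v_kg(k)$, with independent uniform
$v_k \in \FF_2$.
\item For each $j \ge 1$ and $g \in C_j$, a squarefree integer $c_g$,
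formed by including each $\ell \in \cP_1 \cup \cdots \cup \cP_j$
independently with probability $\kappa/\ell$.
\end{itemize}
Reading exponents as $0$ or $1$, put
\[
 a(g) := \prod_j M_j^{g(j)}\prod_\ell \ell^{\psi_\ell(g)}.
\]
Then $a(g)a(g')a(g + g')$ is always a square. Let $A_j$ be the set of
$g \in C_j$ such that $M_j$ is good for $c_g^2a(g)/M_j$ at the scale
$X_j$.

\begin{lemma}\label{lem:triple}
There are $u \in G$ and a prime $s$ with the following property. For
infinitely many $j$, there are $i \in [j - K - 1, j - 1]$, elements
$g_1,g_2 \in C_j$ and $g_3 \in C_i$ such that $g_1 + g_2 + g_3 = u$ and
the event
\[
 F := \{g_1,g_2 \in A_j,\ \ g_3 \in A_i,\ \ (s - 1)a(u) = \square\}
\]
has probability at least $L_j^{-o(1)}$.
\end{lemma}

\begin{proof}
Let $E_0$ be the event that, for all $j$ and $g \in C_j$, both $c_g$ and
$\prod_\ell \ell^{\psi_\ell(g)}$ are at most $z_j^{T_j}$. If $c$ is
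either of these numbers, then $\EE\,c^{1/\log z_j} \ll 1$ by Mertens'
theorem. So $E_0$ fails with probability
$O(\sum_j 2^je^{-T_j}) < 1/2$. For $j \ge 1$, let $E_j$ be the event
that $M_j$ has no prime factor in $\cE$ and
$|A_j| \ge (\frac14 + \delta)|C_j|$.

Fix values of all the $\psi_\ell$ and $c_g$, and of
$M_1, \ldots, M_{j - 1}$, for which $E_0, \ldots, E_{j - 1}$ hold. For
each $g \in C_j$, the number $c_g^2a(g)/M_j$ is then determined, and it
is admissible at the scale $X_j$. By Lemma \ref{lem:quarter}, the
conditional expectation of $|A_j|/|C_j|$ is at least
$\frac14 + 4\delta$. This ratio is therefore at least $\frac14 + \delta$
with probability at least $3\delta$. The probability that $M_j$ has a
prime factor in $\cE$ is at most
$\sum_{\ell \in \cE,\ \ell > z_j} 2L_j/\ell
\le 2L_jz_j^{-1/2} < \delta$.
Hence $E_j$ has conditional probability at least $\delta$.

We define a second probability measure $\QQ$. First choose the
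$\psi_\ell$ and $c_g$ conditioned on $E_0$. Then choose
$M_1, M_2, \ldots$ in turn, conditioning $M_j$ on $E_j$. For every event
$E$ that does not involve $M_{j + 1}, M_{j + 2}, \ldots$, we have
\begin{equation}\label{eq:tilt}
 \QQ(E) \le 2\delta^{-j}\,\PP(E).
\end{equation}

Under $\QQ$, Lemma \ref{lem:tower} applies almost surely. For the
element $u$ that it provides, there is a prime $s$ with
$(s - 1)a(u) = \square$. Indeed, take $s = 2$ if $u = 0$, and use the
definition of $A_l$ if $u \in A_l$. There are only countably many pairs
$(u,s)$. Hence we can fix a pair such that, with positive
$\QQ$-probability, infinitely many of the events
\[
 F_j := \{\text{\eqref{eq:tower} holds and } (s - 1)a(u) = \square\}
\]
occur. By the Borel--Cantelli lemma, $\QQ(F_j) \ge j^{-2}$ for
infinitely many $j$. There are at most $4^j$ triples $(g_1,g_2,g_3)$ to
consider, so by \eqref{eq:tilt} one of them has
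$\PP(F) \ge (\delta/4)^j/(2j^2) = L_j^{-o(1)}$.
\end{proof}

Fix $u$ and $s$, and fix $l_0$ with $u \in G_{l_0}$. Let $j \to \infty$
through the values given by the lemma, and write $X,L,T$ for
$X_j,L_j,T_j$. Note that $L_i = L^{1 - O(\epsilon)}$. Once $i > l_0$,
exactly one of $g_1(i)$ and $g_2(i)$ is $1$; say it is $g_1(i)$.

Choose $b_1,b_2 \in \cB_j$ and $b_3 \in \cB_i$ uniformly and
independently. Write $M := M_j$ and $M' := M_i$, and define
$\bn = (n_1,n_2,n_3)$ by
\begin{equation}\label{eq:three}
\begin{aligned}
 n_1MM' + 1 &= (W_jb_1c_{g_1})^2a(g_1) + 1,\\
 n_2M + 1 &= (W_jb_2c_{g_2})^2a(g_2) + 1,\\
 n_3M' + 1 &= (W_ib_3c_{g_3})^2a(g_3) + 1.
\end{aligned}
\end{equation}
The triple $\bn$ is independent of $M$ and $M'$, and its entries have no
prime factor in $(z_i,X_i]$ or above $z_j$. On $F$ we have
$n_h \le X^{1/2}$ for each $h$, and
\[
 n := \sqrt{(s - 1)n_1n_2n_3}
\]
is an integer not exceeding $X$. If in addition the numbers in
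\eqref{eq:three} are primes $p_1,p_2,p_3$, then $s,p_1,p_2,p_3$ are
distinct and $\phi(sp_1p_2p_3) = (nMM')^2$.

Let $\cN$ be the set of values that $\bn$ can take on $F$ for which
$|\Omega(n) - \lambda T| \le C\epsilon T$, where $C$ is a large absolute
constant. Let $r(N)$ be the number of
$(\bn,M,M') \in \cN \times \cM_j \times \cM_i$ such that $N = nMM'$ and
the three numbers on the left of \eqref{eq:three} are prime. If
$r(N) > 0$, then $N \in \cV$ and $N \le X^3$.

\begin{lemma}\label{lem:moments}
We have
\[
 \textup{(i)}\ \ \sum_N \frac{r(N)}{N} \ge L^{1 - \eta - O(\epsilon)},
 \qquad
 \textup{(ii)}\ \ \sum_N \frac{r(N)^2}{N}
 \le L^{1 - \eta + O(\epsilon)}.
\]
\end{lemma}

\begin{proof}
(i) Let $\cP^* := \cP_{l_0 + 1} \cup \cdots \cup \cP_i$, and let
$\ell \in \cP^*$. We have $\psi_\ell(u) = 0$, and the restrictions of
$g_1$ and $g_3$ to the coordinates $i,j$ are linearly independent. Hence
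the vector $(\psi_\ell(g_h))_{h \le 3}$ takes each of the values
$(1,1,0)$, $(1,0,1)$, $(0,1,1)$ with probability $\kappa/\ell$, and is
zero otherwise. Let $e_\ell$ be the number of $h$ with
$\ell \mid c_{g_h}$, plus $1$ if this vector is nonzero. The $e_\ell$
are independent and bounded, and $\EE\,e_\ell = \lambda/\ell$.

Let $H$ be the event that $\sum_{\ell \in \cP^*} e_\ell$ and
$\frac12\Omega(n_1n_2n_3)$ both differ from $\lambda T$ by at most
$C\epsilon T/2$. We claim that $H$ fails with probability at most
$L^{-c}$, where $c = c(\epsilon) > 0$. For $\sum e_\ell$ this follows
from \eqref{eq:mertens} and Chernoff's bound. The difference
$\Omega(n_1n_2n_3) - 2\sum e_\ell$ has three sources.
\begin{itemize}
\item The numbers $W_i,W_j,b_h$ and the primes in $\cP_l$ with
$l \le l_0$ contribute $o(T)$.
\item The primes in $\cP_{i + 1} \cup \cdots \cup \cP_j$ contribute a
sum of bounded independent variables with mean $O(\epsilon T)$, to which
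Chernoff's bound applies.
\item The $M_l$ contribute at most $3\sum_{l < j}\Omega(M_l)$. Since
$\EE\,2^{\Omega(M_l)} \le
\prod_{z_l < \ell \le X_l}(1 - 2/\ell)^{-1} \ll T^8$,
this exceeds $3\epsilon T$ with probability at most
$2^{-\epsilon T}T^{O(j)}$.
\end{itemize}
The claim follows.

By Lemma \ref{lem:triple} and the definition of goodness, the
probability that $F$ holds and the numbers in \eqref{eq:three} are prime
is at least $L^{-2 - o(1)}L_i^{-1}$. The event $H$ does not involve $M$
or $M'$. Applying Lemma \ref{lem:tuples} first to $M$ and then to $M'$,
we see that the outcomes outside $H$ contribute at most
$L^{-2 - c + o(1)}L_i^{-1}$. Therefore
\begin{equation}\label{eq:total}
 \PP(F,\ H,\ \text{the numbers in \eqref{eq:three} are prime})
 \ge L^{-3 - o(1)}.
\end{equation}

We next bound the contribution to \eqref{eq:total} of one value of
$(\bn,M,M')$. Each $b_h$ divides $n$, so there are $O(T^3)$
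possibilities for $(b_1,b_2,b_3)$, each of probability
$O(T^3/(b_1b_2b_3))$. Given these, $\bn$ determines the $c_{g_h}$, the
$\psi_\ell(g_h)$, and the remaining $M_l$ that occur in
\eqref{eq:three}. Each such $M_l$ with $l > l_0$ contributes the factor
$M_l$ to $n$, and has probability at most $1/M_l$. If the data at a
prime $\ell \in \cP_{i + 1} \cup \cdots \cup \cP_j$ contribute $\ell^e$
to $n$, they have probability at most $\ell^{-e}$. The data at
$\ell \in \cP^*$ contribute $\ell^{e_\ell}$. They have probability at
most $(\kappa/\ell)^{e_\ell}$, and at most $\exp(-\lambda/\ell)$ if
$e_\ell = 0$. What is left of $n$ is $O(W_j^3) = L^{o(1)}$.

Since $\sum_{\ell \mid n} 1/\ell = o(T)$ and
$\lambda\log\kappa - \lambda = \eta - 4$, the contribution is at most
\[
 \frac{L^{\lambda\log\kappa - \lambda + O(\epsilon)}}{nMM'}
 = \frac{L^{\eta - 4 + O(\epsilon)}}{N}.
\]
Comparing this with \eqref{eq:total} gives (i).

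(ii) The number $N$ determines $n$, $M$ and $M'$, because their prime
factors lie in disjoint ranges. Consider $\bn,\bn' \in \cN$ with the
same $n$, and let $t \in \{0,2,3\}$ be the number of entries in which
they differ. Neither $n_1M'$ nor $n_1'M'$ can equal $n_2$ or $n_2'$.
So Lemma \ref{lem:tuples}, applied first to $M$ and then to $M'$, shows
that this pair contributes at most $L^{-3 - t + O(\epsilon)}/n$ to the
sum in (ii).

Given $n$, there are at most
$\tau_3(n^2) \le 6^{\Omega(n)} \le L^{3 + O(\epsilon)}$ choices for
$\bn$, and the same bound holds for $\bn'$. If $t = 2$, there are at
most $3\tau_2(n^2) \le 3^{\Omega(n) + 1} \le L^2$ choices for $\bn'$,
as $\lambda\log 3 < 2$. Thus each $n$ contributes at most
$L^{O(\epsilon)}/n$. Finally, since $1 < \lambda < 2$,
\[
 \sum_{\substack{n \le X\\ \Omega(n) \ge (\lambda - C\epsilon)T}}
 \frac1n
 \le \lambda^{-(\lambda - C\epsilon)T}
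 \prod_{\ell \le X}\Big(1 - \frac\lambda\ell\Big)^{-1}
 \le L^{1 - \eta + O(\epsilon)}. \qedhere
\]
\end{proof}

\begin{proof}[Deduction of the lower bound]
By Lemma \ref{lem:moments} and the Cauchy--Schwarz inequality, there are
arbitrarily large $X$ with
\[
 \sum_{N \le X^3,\ N \in \cV}\frac1N
 \ge (\log X)^{1 - \eta - O(\epsilon)}.
\]
If $V_\square(x) \ll x/(\log x)^c$ for some $c \in (\eta,1)$, then
partial summation bounds this sum by $O((\log X)^{1 - c})$. For small
$\epsilon$ this is a contradiction.
\end{proof}

\subsection{The upper bound}\label{sub:upper}

Here $L := \log x$ and $T := \log L$. Fix a large integer $I$ and put
$y_i := \exp(L^{i/I})$. For $2 \le i \le I$, a prime in
$(y_{i - 1}, y_i]$ is said to have \emph{level} $i$. All but $O(x/L)$
integers $n \le x$ have the following properties.
\begin{enumerate}
\item[(a)] $P^+(n) > x^{1/T}$ and $\omega(n) \le 10T$.
\item[(b)] No prime $\ell > y_1$ satisfies $\ell^2 \mid n$ or
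$\ell(\ell - 1) \mid n^2$.
\item[(c)] For every squarefree $a \mid n$, we have
$\sum_{y_1 < \ell \le y}(-a/\ell)/\ell \ll 1$ uniformly in $y$.
\end{enumerate}
Property (a) is standard. For (b), note that if
$\ell(\ell - 1) \mid n^2$, then $n$ is a multiple of an integer that
depends only on $\ell$ and is at least $\ell\sqrt{\ell - 1}$. In (c),
the Siegel--Walfisz theorem covers $a \le L^2$. By Lemma \ref{lem:char},
the exceptional $a \in (L^2,x]$ have reciprocal sum $O(1/L)$.

Suppose that $n$ has these properties and that $n^2 = \phi(m)$. By (b),
each prime $\ell > y_1$ dividing $n$ occurs to exactly the second power
in $\prod_{p \mid m}(p - 1)$. List the numbers $p - 1$ with $p \mid m$
and $P^+(p - 1) > y_1$ in nonincreasing order of $P^+(p - 1)$. Let
$d_1, \ldots, d_J$ be the first seven, or all of them if there are
fewer, and put $d_0 := n^2/(d_1\cdots d_J)$. Note that
$P^+(d_1) = P^+(n)$.

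For $2 \le i \le I$, let $k_i$ be the number of prime factors of $n$ of
level $i$. Let $j_i \in [1,7]$ be the number of $h \ge 1$ for which
$P^+(d_h)$ has level at least $i$. If $\ell \mid n$ has level $i$, then
$\ell^2$ is distributed among these $j_i$ numbers $d_h$, together with
$d_0$ if $j_i = 7$. This can be done in $t(j_i)$ ways, where
\[
 t(j) := \binom{j + 1}{2} \quad (j \le 6), \qquad t(7) := 36.
\]

\begin{lemma}\label{lem:upper}
The number of such $n \le x$ with given values of all the $j_i$ and
$k_i$ is at most
\[
 \frac{x}{L^{1 - O(1/I)}}
 \bigg(\prod_{i = 2}^I\frac{U^{k_i}}{k_i!}\bigg)
 \min\bigg\{1,\ \prod_{i = 2}^I t(j_i)^{k_i}L^{-j_i/I}\bigg\},
 \qquad U := \frac TI + 1,
\]
where the constant in $O(1/I)$ is absolute.
\end{lemma}

\begin{proof}
The primes of any one level have reciprocal sum at most $U$. Write
$n = n'P^+(n)$. By (a), there are $O(xT/(n'L))$ choices for $P^+(n)$
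given $n'$. Summing over $n'$ gives the bound with $1$ in place of the
minimum.

For the other bound, call the primes $P^+(d_h)$ with $h \ge 1$
\emph{special}. There are $O_I(1)$ ways to specify their number, their
levels, and their exponents in each $d_h$. Fix these. Fix also all the
other prime factors of $n$, and their exponents in each $d_h$. We sum
over the special primes in turn, from the largest to the smallest.

Let $P$ be a special prime of level $i$, and let $r \in \{1,2\}$ be the
number of $h \ge 1$ with $P^+(d_h) = P$. The corresponding primes
$d_h + 1$ are either $r$ distinct linear forms $aP + 1$ or one quadratic
$aP^2 + 1$. The coefficients involve only the fixed data and the smaller
special primes. In the quadratic case the squarefree part of $a$ divides
$n$, so we may restrict to $a$ for which the bound in (c) holds. The
primes exceeding $y_1$ that divide a coefficient, or the difference of
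the two coefficients, have reciprocal sum $o(1)$.

For $y_{i - 1} \le y \le x$, we sift $P$ by the primes up to $y^{1/10}$,
and these polynomials by the primes in $(y_1, y^{1/10}]$. By
Lemma \ref{lem:sieve} (i), the number of possible $P \le y$ is
\[
 \ll \frac{y}{\log y}\Big(\frac{\log y_1}{\log y}\Big)^r
 \le \frac{y}{\log y}\,L^{-r(i - 2)/I},
\]
uniformly in the coefficients. Thus the largest special prime has
$O(xTL^{-r(i - 2)/I}/(n'L))$ possible values. For each of the others,
the sum of $1/P$ is $O(TL^{-r(i - 2)/I})$. The sum of $r(i - 2)$ over
the special primes is $\sum_{i \ge 2} j_i - J$.

It remains to sum over the fixed data. The nonspecial primes of level
$i$ contribute at most $(t(j_i)U)^{k_i'}/k_i'!$, where
$k_i - 7 \le k_i' \le k_i$. By (a), replacing each $k_i'$ by $k_i$ costs
$T^{O(1)}$. The primes up to $y_1$ contribute at most
$\sum_{P^+(v) \le y_1}\tau_8(v^2)/v \ll L^{36/I}$.
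\end{proof}

\begin{proof}[Deduction of the upper bound]
Let $\theta := \log\lambda/\log 6 = 0.2876\ldots$. We use
$\min\{1,v\} \le v^\theta$ in Lemma \ref{lem:upper}, and sum over the
$k_i$ and then over the $O_I(1)$ choices of the $j_i$. This gives
\[
 V_\square(x) \ll_I \frac xL + xL^{-1 + \Delta + O(1/I)},
 \qquad
 \Delta := \max_{1 \le j \le 7}\big(t(j)^\theta - \theta j\big).
\]
To three decimal places, the seven values are
\[
 0.712,\quad 0.796,\quad 0.811,\quad 0.789,\quad
 0.741,\quad 0.675,\quad 0.790.
\]
So $\Delta = 6^\theta - 3\theta = 1 - \eta$. As $I$ is arbitrary,
Theorem \ref{thm:1} follows.
\end{proof}


\section{Proof of Theorem \ref{thm:2}}

The upper bound follows from Theorem \ref{thm:1} by partial summation.
For the lower bound we use two pairs of primes, for which there is no
parity obstruction.

Let $\vartheta = 0.2953\ldots$ be the positive root of
$10^\vartheta - 3^\vartheta = 2\vartheta$. Put
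$\lambda_1 := 10^\vartheta$, $\lambda_2 := 3^\vartheta$ and
\[
 \beta := \lambda_1 - 4\vartheta = \lambda_2 - 2\vartheta > 0.792.
\]
Define $\sigma = 0.468\ldots$ by
\begin{equation}\label{eq:sigma}
 \sigma\lambda_1\log 10 + (1 - \sigma)\lambda_2\log 3 = 2 + 2\sigma.
\end{equation}
It follows that
\begin{equation}\label{eq:beta}
 \sigma(\lambda_1 - \lambda_1\log\lambda_1)
 + (1 - \sigma)(\lambda_2 - \lambda_2\log\lambda_2) = \beta.
\end{equation}

We use the scales $X := x^{1/3}$ and $X' := \exp(L^\sigma)$, marking the
quantities attached to $X'$ with a dash. Let $\cP'$ and $\cP$ be the
sets of primes in $(T,z']$ and $(X',z]$, respectively, other than
$\ell^*(X)$ and $\ell^*(X')$. Independently, choose random elements
$M \in \cM$ and $M' \in \cM'$, and ten squarefree integers
$c_{hk} = c_{kh}$ for $1 \le h \le k \le 4$. Each $c_{hk}$ includes each
$\ell \in \cP'$ with probability $\lambda_1/(10\ell)$. In addition,
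$c_{11}$, $c_{12}$ and $c_{22}$ include each $\ell \in \cP$ with
probability $\lambda_2/(3\ell)$. Put
$a_h := c_{hh}^2\prod_{k \ne h} c_{hk}$.

\begin{lemma}\label{lem:four}
With probability $\gg 1$, the number $M$ is good for $a_1$ and $a_2$ at
the scale $X$, and $M'$ is good for $a_3$ and $a_4$ at the scale $X'$.
\end{lemma}

\begin{proof}
Given $M$, $M'$, $c_{12}$ and $c_{34}$, let $f(y)$ be the probability
that $M$ is good for $c_{11}^2c_{12}y$ and $M'$ is good for
$c_{33}^2c_{34}y$. The probability in the lemma is at least
\[
 \EE\,f(c_{13}c_{14})f(c_{14}c_{24})f(c_{24}c_{23})f(c_{23}c_{13})
 \ge \big(\EE\,f(c_{13}c_{14})\big)^4,
\]
by repeated use of the Cauchy--Schwarz inequality. By Markov's
inequality for their logarithms, the integers involved are admissible
with probability $1 - o(1)$. So Lemma \ref{lem:quarter} gives
$\EE\,f(c_{13}c_{14}) \ge 1/17$.
\end{proof}

\begin{proof}[Deduction of the lower bound]
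Put $k_1 := \sigma\lambda_1T/10$ and
$k_2 := (1 - \sigma)\lambda_2T/3$. With probability $1 - o(1)$, the
$c_{hk}$ are pairwise coprime, each has $k_1 + o(T)$ prime factors in
$\cP'$, and each of $c_{11},c_{12},c_{22}$ has $k_2 + o(T)$ prime
factors in $\cP$. Let $F$ be the event that this and the event of
Lemma \ref{lem:four} both hold.

Choose $b_1,b_2 \in \cB$ and $b_3,b_4 \in \cB'$ uniformly and
independently. Put $n_h := (Wb_h)^2a_h$ for $h = 1,2$, and
$n_h := (W'b_h)^2a_h$ for $h = 3,4$. With probability
$\gg L^{-2 - 2\sigma}$, the event $F$ holds and
\begin{equation}\label{eq:fourprimes}
 n_1M + 1,\quad n_2M + 1,\quad n_3M' + 1,\quad n_4M' + 1
\end{equation}
are primes, necessarily distinct. Then $n := \sqrt{n_1n_2n_3n_4}$ is an
integer, and $N := nMM' \le x$ lies in $\cV$. As before, $N$ determines
$n$, $M$ and $M'$. Let $r(N)$ be the number of
$\bn = (n_1, \ldots, n_4)$ that can occur on $F$, give this value of
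$n$, and make \eqref{eq:fourprimes} prime.

Given $\bn$, there are $T^{O(1)}$ choices for the $b_h$, and these
determine the $c_{hk}$. One value of $(\bn,M,M')$ therefore has
probability at most
\[
 \frac{L^{-\sigma\lambda_1 - (1 - \sigma)\lambda_2 + o(1)}}{N}
 \Big(\frac{\lambda_1}{10}\Big)^{10k_1}
 \Big(\frac{\lambda_2}{3}\Big)^{3k_2}
 = \frac{L^{-\beta - 2 - 2\sigma + o(1)}}{N}
\]
on $F$, by \eqref{eq:sigma} and \eqref{eq:beta}. Hence
$\sum_N r(N)/N \ge L^{\beta - o(1)}$.

We turn to the second moment. Counted with multiplicity, each $n$ has
$10k_1 + o(T)$ prime factors up to $z'$, has $3k_2 + o(T)$ in $\cP$,
and has no others. Weighting these by $\lambda_1$ and $\lambda_2$, as at
the end of the proof of Lemma \ref{lem:moments}, gives
$\sum_n 1/n \le L^{\beta + o(1)}$. By \eqref{eq:sigma}, each $n$ arises
from at most $10^{10k_1}3^{3k_2}L^{o(1)} = L^{2 + 2\sigma + o(1)}$
quadruples.

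Let $\bn$ and $\bn'$ be two of them. After swapping $n_1'$ with $n_2'$,
and $n_3'$ with $n_4'$, if necessary, we may assume that the set
$J := \{h : n_h' \ne n_h\}$ is as small as possible. Put
\[
 \|J\| := |J \cap \{1,2\}| + \sigma\,|J \cap \{3,4\}|.
\]
By Lemma \ref{lem:tuples}, the pair contributes at most
$L^{-2 - 2\sigma - \|J\| + o(1)}/n$ to $\sum_N r(N)^2/N$.

We claim that, given $\bn$ and $J$, there are at most $L^{\|J\| + o(1)}$
choices for $\bn'$. This is clear when $|J|$ is $0$ or $4$, and
$|J| = 1$ is impossible. Otherwise $\bn'$ is obtained by refactoring
$\prod_{h \in J} n_h$. Up to a factor $L^{o(1)}$, the primes up to $z'$
can be redistributed in at most
\[
 (3^3\cdot 2^4)^{k_1} \le L^{0.57} \text{ ways if } |J| = 2,
 \qquad
 (6^6\cdot 3^3)^{k_1} \le L^{1.31} \text{ ways if } |J| = 3.
\]
The primes in $\cP$ give a further factor $3^{3k_2} \le L^{0.81}$ if
$\{1,2\} \subseteq J$, and no choice otherwise. On the other hand,
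$\|J\|$ is at least $0.93$ and $1.93$ in the two cases, and at least $2$
and $2.46$ if $\{1,2\} \subseteq J$. This proves the claim.

It follows that $\sum_N r(N)^2/N \le L^{\beta + o(1)}$. By the
Cauchy--Schwarz inequality,
$\sum_{N \le x,\ N \in \cV} 1/N \ge L^{\beta - o(1)}$, and the theorem
is proved.
\end{proof}


\end{document}
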